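\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\arabic*)}}
\allowdisplaybreaks

\title{An asymptotic formula for the profile of an oligomorphic permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

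\section{Introduction and statement of results}

Split a countable set into infinitely many infinite blocks, and let $S_\infty\wr S_\infty$ be the group of all permutations that map blocks to blocks. The orbit of a finite subset under this group is determined by the sizes of its nonempty intersections with the blocks. So there are exactly $p(n)$ orbits on $n$-element subsets, where $p$ is the partition function. By the theorem of Hardy and Ramanujan \cite{HR},
\begin{equation}\label{HR}
p(n)\sim\frac{1}{4\sqrt3\,n}\exp\left(\pi\sqrt{\frac{2n}{3}}\right),\qquad n\to\infty.
\end{equation}

One may ask how much of \eqref{HR} survives for other groups. A group $G$ of permutations of a countable set is called {\it oligomorphic} if, for every $n$, it has only finitely many orbits on $n$-element subsets. The number of these orbits is denoted by $f_n=f_n(G)$, and the sequence $(f_n)$ is the {\it profile} of $G$. Profiles are also the sequences that count the $n$-element substructures of homogeneous $\omega$-categorical relational structures up to isomorphism. Cameron \cite{Ca2,Ca3} observed that in all known examples the profile grows very smoothly, and posed the problem of proving this in general. For instance, he conjectured that a polynomially bounded profile is asymptotic to a multiple of a power of $n$.

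This conjecture was proved by Falque and Thi\'ery \cite{FT}. Macpherson \cite{Ma} had shown that any other profile eventually exceeds $\exp(n^{\frac12-\varepsilon})$. Building on work of Lachlan \cite{La} and Simon \cite{Si}, Braunfeld \cite{Br} then found the order of magnitude of $\log f_n$ in the whole range between polynomial and exponential growth. He proved that there
\begin{equation}\label{Braunfeld}
\log f_n\asymp n^{\frac{k}{k+1}}\qquad\text{or}\qquad \log f_n\asymp\frac{n}{(\log_rn)^{\frac1k}}
\end{equation}
for some $k,r\in\N$, where $\log_r$ is the $r$-fold iterated logarithm. Bodor \cite{Bo1,Bo2} subsequently classified the underlying groups. To our knowledge, neither an asymptotic formula for $f_n$ nor the convergence of $\frac{f_{n+1}}{f_n}$ has been established for general groups in this range. We prove both, and thereby solve the smoothness problem for all groups of subexponential growth.

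\begin{theorem}\label{Main}
Let $G$ be an oligomorphic group on a countably infinite set, and assume that $f_n\ll c^n$ for some $c<\frac{1+\sqrt5}{2}$. Then exactly one of the following holds, as $n\to\infty$.
\begin{enumerate}
\item The profile is eventually a quasi-polynomial, and $f_n\sim Cn^{k-1}$ for some $C>0$ and $k\in\N$.
\item There are $k\in\N$, $b\in\IQ$, and real constants $A_j$, $C_j$ with $C_0>0$, such that for every $J\in\N_0$
\[
f_n=n^b\left(\sum_{j=0}^{J}\frac{C_j}{n^{\frac{j}{k+1}}}+O_J\left(n^{-\frac{J+1}{k+1}}\right)\right)\exp\left(\sum_{j=1}^kA_jn^{\frac{j}{k+1}}\right).
\]
Here $A_k=\frac{k+1}{k}\left(k\rho\,\zeta(k+1)\right)^{\frac1{k+1}}$ for a rational number $\rho>0$.
\item There are $k,r\in\N$ and a rational number $\rho>0$ such that
\[
\frac{\log f_n}{n}\sim\log\left(\frac{f_{n+1}}{f_n}\right)\sim\left(\frac{\rho\,\zeta(k+1)}{\log_rn}\right)^{\frac1k}.
\]
Moreover, with the function $L$ and the rational number $\kappa>0$ from \eqref{TL} and \eqref{kappa},
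\begin{equation}\label{Hayman}
f_n\sim\frac{\kappa\, e^{nt_n+L(t_n)}}{\sqrt{2\pi L''(t_n)}},\qquad\text{where }L'(t_n)=-n.
\end{equation}
\end{enumerate}
\end{theorem}

Case (1) is due to Falque and Thi\'ery and is listed for completeness. The constants $b$, $A_j$, and $C_0$ are given in \eqref{Aj} and \eqref{bC0}. Our second result describes the profile locally.

\begin{theorem}\label{Smooth}
Under the assumptions of Theorem \ref{Main} we have $\frac{f_{n+1}}{f_n}\to1$. Suppose in addition that the profile is not polynomially bounded, and let $D\in\N$. Then for $n$ sufficiently large the $D$-th forward difference of the profile at $n$ is positive, and the Jensen polynomial
\[
\sum_{j=0}^D\binom Djf_{n+j}X^j
\]
has $D$ distinct real zeros. In particular, $f_{n+1}^2>f_nf_{n+2}$ for all sufficiently large $n$.
\end{theorem}

The slowest superpolynomial profiles turn out to be very close to \eqref{HR}.

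\begin{corollary}\label{Cor}
Let $G$ be oligomorphic. If $\log f_n\ll\sqrt n$ and $f_n$ is not polynomially bounded, then there are $m\in\N$, $b\in\frac14\Z$, and $C>0$ such that
\[
f_n\sim Cn^b\exp\left(\pi\sqrt{\frac{2mn}{3}}\right).
\]
\end{corollary}

\begin{remark}
The golden ratio cannot be increased, since the profile of $S_2\wr\Aut(\IQ,<)$ is the Fibonacci sequence. Log-concavity can fail in case (1), since $f_n(S_\infty\wr S_2)=\lfloor\frac n2\rfloor+1$. We do not treat profiles of exponential or faster growth.
\end{remark}

Our method comes from the work of Bringmann and Franke \cite{BF}, who refined Romik's formula \cite{Ro} for the number of $n$-dimensional representations of $\mathrm{SU}(3)$ to a complete expansion. They read off the behavior of an infinite product from all the poles of a Dirichlet series, write the saddle point as a holomorphic function of a fractional power of $n$, and apply Wright's Circle Method. For single products this extension of Meinardus' theorem \cite{Me} was developed further in \cite{BBBF}. In our setting the place of the Witten zeta function is taken by
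\[
\zeta_{\cT}(s):=\sum_{\tau\in\cT}\frac1{|\tau|^s},
\]
where $\cT$ is a set of orbits that play the role of the irreducible representations.

Two difficulties arise. First, the generating function of a profile is in general not a product. It is an average of products twisted by a finite group, and these may have several dominant singularities. Second, in case (3) the series $\zeta_\cT(s)$ diverges everywhere. We handle both with estimates that are uniform in the twist and in the rate of growth. On the minor arcs, the only input is that profiles are monotone.

Some related results are known for single or iterated products. Their logarithmic asymptotics were found by Petrogradsky \cite{Pe}, and ratios of consecutive coefficients were studied by Bell and Burris \cite{BB}. Together with \cite{Bo1}, results of the first kind already lead to the main term of $\log f_n$. The shape of \eqref{Hayman} goes back to Hayman \cite{Ha}. The comparison of Jensen polynomials with Hermite polynomials is due to Griffin, Ono, Rolen, and Zagier \cite{GORZ}.

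We proceed as follows. Section \ref{sec:pre} collects the results that we quote. In Section \ref{sec:gen} we compute the generating function of the profile, and in Section \ref{sec:exp} we expand it at its main singularity. Section \ref{sec:err} contains the uniform estimates, and Section \ref{sec:sad} locates the saddle points. The theorems are proved in Section \ref{sec:circ}. We end with some questions in Section \ref{sec:open}.

\section*{Notation}

We write $S_\infty$ for the group of all permutations of $\N$, and $1_K$ for the trivial group on a set $K$. Direct products act on disjoint unions. If $H$ acts on $Y$, then the wreath product $H\wr S_\infty=H^{\N}\rtimes S_\infty$ acts on $Y\times\N$, and the sets $Y\times\{j\}$ are its {\it blocks}. The stabilizer of a point $x$ in a group $N$ is $N_x$. For an oligomorphic group $G$ on a finite or countable set we put
\[
F_G(z):=\sum_{n\ge0}f_n(G)e^{-nz}.
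\]
Throughout, $z=t+i\theta$ with $t>0$, and complex powers are principal values. Implied constants may depend on $G$ and on fixed parameters such as $\varepsilon$, $j$, and $M$.

\section{Preliminaries}\label{sec:pre}

The first result that we need is classical.

\begin{theorem}[Cameron \cite{Ca1}, Pouzet \cite{Po}]\label{Mono}
The profile of an oligomorphic group on an infinite set is nondecreasing.
\end{theorem}

We also use three results from model theory. The profile of a countable $\omega$-categorical structure is that of its automorphism group. The notions of stability and monadic stability serve only to link the three statements and do not appear again afterwards.

\begin{theorem}\label{Model}
Let $\mathfrak A$ be a countable $\omega$-categorical structure.
\begin{enumerate}
\item \textnormal{(Simon \cite{Si})} If the profile of $\mathfrak A$ is $O(c^n)$ for some $c<\frac{1+\sqrt5}2$, then $\mathfrak A$ has a stable reduct with the same profile.
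\item \textnormal{(Braunfeld \cite{Br})} If $\mathfrak A$ is stable and its profile grows at most exponentially, then $\mathfrak A$ is monadically stable.
\item \textnormal{(Bodor \cite{Bo1})} If $\mathfrak A$ is monadically stable, then $\Aut(\mathfrak A)$ can be built from the trivial group on one point by finitely many steps of the following kinds: isomorphisms of permutation groups, finite direct products, the operation $H\mapsto H\wr S_\infty$, and passing to an overgroup of finite index on the same set.
\end{enumerate}
\end{theorem}

Let $\cM_0$ be the class of permutation groups on nonempty finite sets. For $d\in\N$, let $\cM_d$ be the class of permutation groups which, up to isomorphism, contain a subgroup of finite index of the form
\begin{equation}\label{N}
N=1_K\times\prod_{i\in I}\left(H_i\wr S_\infty\right),\qquad K,I\text{ finite},\quad H_i\in\cM_{d-1}.
\end{equation}
By induction $\cM_{d-1}\subset\cM_d$. The {\it depth} of a group is the least $d$ for which it lies in $\cM_d$. The groups of depth $0$ are exactly those on finite sets. If $G$ has depth $d\ge1$, then $I$ is nonempty and the largest depth of the $H_i$ is $d-1$.

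\begin{proposition}\label{Reduction}
Every group satisfying the assumptions of Theorem \ref{Main} has the same profile as a group of some finite depth $d\ge1$.
\end{proposition}

\begin{proof}
Equip the underlying set with one relation for each orbit of $G$ on tuples. By the Ryll-Nardzewski Theorem this structure is $\omega$-categorical. Its automorphism group has the same orbits on tuples as $G$, and hence the same profile. By Theorem \ref{Model} (1) and (2), it has a monadically stable reduct with that profile. The union of the classes $\cM_d$ contains the trivial group on one point and is closed under the operations in Theorem \ref{Model} (3). So it contains the automorphism group of this reduct.
\end{proof}

Finally we recall the Saddle Point Method with a parameter (see, e.g., \cite[Theorem 7.7.5]{Ho}).

\begin{lemma}\label{Laplace}
Let $u_0\in\IR$, and let $\phi(u,w)$ and $h(u,w)$ be holomorphic near $(u_0,0)$, with $\phi$ real for real arguments and $\partial_u^2\phi(u_0,0)>0$. Let $S$ be holomorphic near $0$ and real for real $w$, with $S(0)=u_0$ and $\partial_u\phi(S(w),w)=0$. Put $\Phi(y,w):=\phi(S(w)+iy,w)-\phi(S(w),w)$. Then for $\delta>0$ small enough we have $\re\Phi(y,w)\le0$ for $|y|\le\delta$ and small real $w$. Moreover, for every $M\in\N$,
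\[
\int_{-\delta}^{\delta}h(S(w)+iy,w)e^{\Lambda\Phi(y,w)}dy=\frac1{\sqrt\Lambda}\left(\sum_{j=0}^{M-1}\frac{c_j(w)}{\Lambda^j}+O\left(\Lambda^{-M}\right)\right),
\]
uniformly for $\Lambda\ge1$ and small real $w$. Each $c_j(w)$ is a polynomial in $(\partial_u^2\phi)^{-\frac12}$ and the $u$-derivatives of $h$ and $\phi$, evaluated at $(S(w),w)$, and is therefore holomorphic near $0$. We have
\[
c_0(0)=h(u_0,0)\sqrt{\frac{2\pi}{\partial_u^2\phi(u_0,0)}}.
\]
\end{lemma}

\section{The generating function}\label{sec:gen}

From now on $G$ has depth $d\ge1$, and $N$ is a subgroup of finite index as in \eqref{N}. By a block we mean a block of one of the factors $H_i\wr S_\infty$. The following lemma is in the spirit of the structure theory in \cite{La,Bo1}; we give a direct proof.

\begin{lemma}\label{Blocks}
The subgroup $N$ is normal in $G$, and $G$ preserves $K$ and permutes the blocks.
\end{lemma}

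\begin{proof}
Let $U$ be a normal subgroup of finite index in $H\wr S_\infty$. The proper normal subgroups of $S_\infty$ consist of finitary permutations \cite{SU}, so they have infinite index. Hence $U$ contains the top group $S_\infty$. Now number the blocks by $\Z$. Given $(c_j)\in H^{\Z}$, we can solve $b_j^{-1}b_{j+1}=c_j$ recursively in both directions. Then $(c_j)$ is the commutator of $(b_j)$ with a shift, and so it lies in $U$. Thus $H\wr S_\infty$ has no proper subgroup of finite index, and the same follows for $N$. For $g\in G$ the subgroup $N\cap gNg^{-1}$ has finite index in $N$ and therefore equals $N$. This proves normality.

The set $K$ is the set of fixed points of $N$, so $G$ preserves it. We claim that two points $x,y\notin K$ lie in the same block if and only if $\langle N_x,N_y\rangle\ne N$. This implies the last assertion, because $gN_xg^{-1}=N_{gx}$.

If $x$ and $y$ lie in one block, then $N_x$ and $N_y$ both preserve that block, whereas $N$ does not. Suppose that they lie in different blocks. The group $\langle N_x,N_y\rangle$ contains the pointwise stabilizers of both blocks. If the blocks belong to different factors, then these stabilizers contain all factors between them. If they belong to the same factor $H_i\wr S_\infty$, then they contain all other factors, they generate $H_i^\N$, and they contain two distinct point stabilizers of the top group. The latter are maximal subgroups, so they generate $S_\infty$. This proves the claim.
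\end{proof}

A {\it type} is an $N$-orbit of nonempty finite sets, each of which is contained in a single block. Let $\cT$ be the set of types, and let $|\tau|$ be the cardinality of the sets in $\tau$. The number of types of size $n\ge1$ is
\begin{equation}\label{an}
a_n:=\sum_{i\in I}f_n(H_i).
\end{equation}
By Lemma \ref{Blocks}, the finite group $E:=G/N$ acts on $K$ and on $\cT$, preserving sizes. For $g\in E$ put
\begin{equation}\label{TL}
T_g(z):=\sum_{\substack{\tau\in\cT\\ g\tau=\tau}}e^{-|\tau|z},\qquad L_g(z):=\sum_{m\ge1}\frac{T_{g^m}(mz)}{m},\qquad T:=T_1,\qquad L:=L_1.
\end{equation}
Let $Q_g(z)$ be the product of the factors $1+e^{-\ell z}$ over the cycles of $g$ on $K$, where $\ell$ is the length of the cycle. With $E_0$ the kernel of the action of $E$ on $\cT$, we define
\begin{equation}\label{kappa}
\kappa:=\frac1{|E|}\sum_{g\in E_0}Q_g(0)\in\IQ_{>0}.
\end{equation}

\begin{proposition}\label{Product}
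All of these series converge for $t>0$, and
\begin{equation}\label{Burnside}
F_G(z)=\frac1{|E|}\sum_{g\in E}Q_g(z)e^{L_g(z)},\qquad e^{L_g(z)}=\prod_{\gamma}\frac1{1-e^{-\ell_\gamma s_\gamma z}}.
\end{equation}
Here $\gamma$ runs over the cycles of $g$ on $\cT$, $\ell_\gamma$ is the length of $\gamma$, and $s_\gamma$ is the size of its members. Furthermore, $F_N=Q_1e^L$, and we have
\begin{equation}\label{Compare}
\frac{f_n(N)}{|E|}\le f_n(G)\le f_n(N),\qquad T(t)\le L(t)\le\frac{T(t)}{1-e^{-t}}.
\end{equation}
\end{proposition}

\begin{proof}
To a finite set we assign its intersection with $K$, together with the multiset of the types of its nonempty intersections with the blocks. This gives an $E$-equivariant bijection between the $N$-orbits of finite sets and the pairs consisting of a subset of $K$ and a finite multiset of types. Such a pair is fixed by $g$ if and only if the subset is a union of cycles and the multiplicities are constant along cycles. Hence the fixed pairs are counted by $Q_g$ times the product in \eqref{Burnside}. That product equals $e^{L_g}$, since
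\[
-\log\left(1-e^{-\ell sz}\right)=\sum_{\substack{m\ge1\\ \ell\mid m}}\frac{\ell}{m}e^{-msz}.
\]
The $G$-orbits of finite sets correspond to the $E$-orbits of pairs. So Burnside's Lemma gives \eqref{Burnside} as a formal identity, and the first inequalities in \eqref{Compare} also follow. The remaining ones hold because $T(mt)\le e^{-(m-1)t}T(t)$. As $T=\sum_{i\in I}(F_{H_i}-1)$, convergence follows by induction on the depth.
\end{proof}

\section{An asymptotic expansion of $F_G$}\label{sec:exp}

We begin with depth one, where we recover the known polynomial case.

\begin{lemma}\label{DepthOne}
Let $d=1$ and $k:=|\cT|$. Then $F_G$ is a rational function of $e^{-z}$ over $\IQ$, and $F_G(t)\sim\rho t^{-k}$ as $t\to0$ for some rational $\rho>0$. The profile is eventually a quasi-polynomial, and $f_n\sim\frac{\rho\, n^{k-1}}{(k-1)!}$.
\end{lemma}

\begin{proof}
The set $\cT$ is finite and nonempty. By \eqref{Burnside}, $F_G$ is a rational function of $q=e^{-z}$ whose poles are roots of unity and have order at most $k$. The terms with a pole of order $k$ at $q=1$ are those with $g\in E_0$, which gives $\rho=\kappa\prod_{\tau\in\cT}|\tau|^{-1}$. So $f_n$ is eventually a quasi-polynomial of degree $k-1$, whose leading coefficient is periodic with mean value $\frac{\rho}{(k-1)!}$. By Theorem \ref{Mono} this coefficient is nondecreasing, and hence constant.
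\end{proof}

Now let $d=2$. By \eqref{an} and Lemma \ref{DepthOne}, we have near $z=0$
\begin{equation}\label{Laurent}
T(z)=\frac{\rho_k}{z^k}+\dots+\frac{\rho_1}{z}+\rho_0+O(z),\qquad k\in\N,\quad\rho_j\in\IQ,\quad\rho:=\rho_k>0,
\end{equation}
and $a_n$ is eventually a quasi-polynomial of degree $k-1$. We set $\lambda_j:=\rho_j\zeta(j+1)$ for $1\le j\le k$.

\begin{proposition}\label{Expansion}
Let $d=2$ and $M\in\N$.
\begin{enumerate}
\item There are real constants $\nu_m$ such that, as $z\to0$ with $|\mathrm{Arg}(z)|\le\frac\pi4$,
\[
e^{L(z)}=e^{\zeta_\cT'(0)}z^{-\rho_0}\exp\left(\sum_{j=1}^k\frac{\lambda_j}{z^j}\right)\left(1+\sum_{m=1}^M\nu_mz^m+O\left(|z|^{M+1}\right)\right).
\]
\item There is a rational function $R(z)$ of $e^{-z}$, holomorphic at $z=0$ with $R(0)=\kappa$, such that
\[
F_G(z)=R(z)e^{L(z)}+O\left(t^Me^{L(t)}\right),\qquad 0<t\le1.
\]
\end{enumerate}
\end{proposition}

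\begin{proof}
(1) If $P$ is a period of the quasi-polynomial, then $\zeta_\cT(s)$ is the sum of a Dirichlet polynomial and a linear combination of the functions $P^{-s}\zeta(s-j,\frac aP)$, where $0\le j<k$, $1\le a\le P$, and $\zeta(s,x)$ is the Hurwitz zeta function. So $\zeta_\cT$ is meromorphic, it has at most simple poles at $1,\dots,k$ and no others, and it grows at most polynomially in vertical strips. Since $\Gamma(s)\zeta_\cT(s)=\int_0^\infty T(t)t^{s-1}dt$ for $\re(s)>k$, \eqref{Laurent} shows that $\Gamma(s)\zeta_\cT(s)$ has residue $\rho_j$ at $s=j$ for $0\le j\le k$. In particular $\zeta_\cT(0)=\rho_0$. Mellin inversion gives
\[
L(z)=\frac1{2\pi i}\int_{k+1-i\infty}^{k+1+i\infty}\Gamma(s)\zeta(s+1)\zeta_\cT(s)z^{-s}ds.
\]
In vertical strips we have $|z^{-s}|\le|z|^{-\re(s)}e^{\frac\pi4|\mathrm{Im}(s)|}$, while $\Gamma(s)$ decays like $e^{-\frac\pi2|\mathrm{Im}(s)|}$ up to a power. We may therefore move the path to $\re(s)=-M-\frac32$, where the integral is $O(|z|^{M+\frac32})$. The pole at $s=j\ge1$ contributes $\lambda_jz^{-j}$. Since $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$, the pole at $0$ contributes $\zeta_\cT'(0)-\rho_0\mathrm{Log}(z)$. The pole at $s=-m$ contributes a real multiple of $z^m$. Exponentiating proves the claim.

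(2) By \eqref{Burnside},
\[
e^{L_g(z)-L(z)}=\prod_{\ell_\gamma\ge2}\frac{\left(1-e^{-s_\gamma z}\right)^{\ell_\gamma}}{1-e^{-\ell_\gamma s_\gamma z}}.
\]
Each factor is holomorphic at $z=0$ and vanishes there. For $z=t$ it is positive and at most $\min\{1,s_\gamma t\}$. If $g$ moves infinitely many types, then keeping $M$ of the factors gives $|e^{L_g(z)}|\le e^{L_g(t)}\ll t^Me^{L(t)}$. For all other $g$ the product is finite, and we let $R$ be the sum of the corresponding terms $|E|^{-1}Q_ge^{L_g-L}$. Only the elements of $E_0$ contribute to $R(0)$.
\end{proof}

For larger depth we only need the size of $T$ on the real axis.

\begin{lemma}\label{Tower}
Let $d\ge2$. There are $k\in\N$ and a rational $\rho>0$ such that, as $t\to0$,
\[
\log_{d-1}F_G(t)\sim\rho\,\zeta(k+1)t^{-k}.
\]
If $d\ge3$, then also $\log_{d-2}T(t)\sim\rho\,\zeta(k+1)t^{-k}$.
\end{lemma}

\begin{proof}
By \eqref{Compare} we have $\log F_G(t)=L(t)+O(1)$. So the case $d=2$ follows from Proposition \ref{Expansion} (1). Let $d\ge3$. We have $T(t)\asymp\max_iF_{H_i}(t)$. By induction and Lemma \ref{DepthOne}, for small $t$ this maximum is attained by a group of depth $d-1$. Among these groups, choose the lexicographically largest pair $(k,\rho)$. This gives the claim for $T$. In particular $\log T(t)\gg\frac1t$. Now \eqref{Compare} yields
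\[
\log_2F_G(t)=\log T(t)+O\left(\log\tfrac1t\right)\sim\log T(t),
\]
and we take $d-3$ further logarithms.
\end{proof}

\section{Error bounds}\label{sec:err}

This section is devoted to the following approximation, which is valid for every depth $d\ge2$. Put
\[
\theta_0:=t\,T(t)^{-\frac25}.
\]

\begin{theorem}\label{Arcs}
Let $d\ge2$ and $0<t\le1$. Then $T(t)\gg\frac1t$, and the following statements hold.
\begin{enumerate}
\item We have $t^{-2}T(t)\ll L''(t)\ll t^{-2}T(t)^2$.
\item There is a constant $c>0$ such that, for $|\theta|\le\pi$,
\[
F_G(t+i\theta)\ll\exp\left(L(t)-c\,T(t)\min\left\{1,\frac{\theta^2}{t^2}\right\}\right).
\]
\item As $t\to0$ we have, uniformly for $|\theta|\le\theta_0$,
\[
F_G(t+i\theta)=(\kappa+o(1))\exp\left(L(t)+i\theta L'(t)-\frac{\theta^2}2L''(t)\right).
\]
\end{enumerate}
\end{theorem}

We need two lemmas. The first shows that differentiation costs little, however fast $T$ grows.

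\begin{lemma}\label{Derivatives}
Let $d\ge1$, $j\in\{1,2,3\}$, and $\varepsilon>0$. For $0<t\le1$ we have
\[
L^{(j)}(t)\ll t^{-j}(1+T(t))^{1+\varepsilon},\qquad F_G^{(j)}(t)\ll t^{-j}F_G(t)^{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
The second bound is trivial for groups of depth $0$. By induction we may therefore assume it for all $H_i$. Since $F_{H_i}\le1+T$, this gives $T^{(j)}(t)\ll t^{-j}(1+T(t))^{1+\varepsilon}$. For $x>0$ we have $\sum_{m\ge1}m^{j-1}e^{-mx}\ll e^{-x}(1+x^{-j})$. Hence
\[
\left|L^{(j)}(t)\right|=\sum_{\tau\in\cT}|\tau|^j\sum_{m\ge1}m^{j-1}e^{-m|\tau|t}\ll\left|T^{(j)}(t)\right|+t^{-j}T(t),
\]
and the first bound follows. We use it with $\varepsilon=1$ and differentiate $F_N=Q_1e^L$, to obtain
\[
F_N^{(j)}(t)\ll t^{-j}(1+T(t))^6F_N(t)\ll t^{-j}F_N(t)^{1+\varepsilon}.
\]
In the last step we used that $F_N(t)\ge e^{T(t)}$. By \eqref{Compare} we have $|F_G^{(j)}(t)|\le|F_N^{(j)}(t)|$ and $F_N(t)\le|E|F_G(t)$, which completes the induction.
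\end{proof}

The second lemma turns the monotonicity of profiles into a saving away from the real axis.

\begin{lemma}\label{Cosine}
Let $d\ge2$, $0<t\le1$, and $|\theta|\le\pi$. Then $T(t)\gg\frac1t$ and
\[
\sum_{\tau\in\cT}e^{-|\tau|t}\left(1-\cos(|\tau|\theta)\right)\gg T(t)\min\left\{1,\frac{\theta^2}{t^2}\right\}.
\]
\end{lemma}

\begin{proof}
Let $T^*$ be the sum of the series $F_{H_i}-1$ over those $i$ for which $H_i$ acts on an infinite set. There is such an $i$ because $d\ge2$. Hence $T^*(t)\ge\frac1{e^t-1}\gg\frac1t$. Since $T(t)-T^*(t)$ is nonnegative and bounded, we get $T^*(t)\asymp T(t)$. By Theorem \ref{Mono}, the series $(1-e^{-z})T^*(z)$ has nonnegative coefficients. It follows that
\[
|T^*(t+i\theta)|\le T^*(t)\frac{1-e^{-t}}{\left|1-e^{-t-i\theta}\right|}=T^*(t)\left(1+\frac{\sin^2\left(\frac\theta2\right)}{\sinh^2\left(\frac t2\right)}\right)^{-\frac12}.
\]
The sum in the lemma is at least $T^*(t)-\re T^*(t+i\theta)$, and the claim follows.
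\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{Arcs}]
(1) The upper bound is contained in Lemma \ref{Derivatives}. Dividing the inequality of Lemma \ref{Cosine} by $\theta^2$ and letting $\theta\to0$ gives $T''(t)\gg t^{-2}T(t)$. Since $L''(t)\ge T''(t)$, the lower bound follows.

(2) Let $g\in E$. For $m\ge2$ we use $|T_{g^m}(mz)|\le T(mt)$ in \eqref{TL}. For $m=1$, a type $\tau$ contributes $e^{-|\tau|t}(1-\cos(|\tau|\theta))$ to $T(t)-\re T_g(z)$ if it is fixed by $g$, and it contributes $e^{-|\tau|t}$ otherwise. Thus
\[
L(t)-\re L_g(t+i\theta)\ge\frac12\sum_{\tau\in\cT}e^{-|\tau|t}\left(1-\cos(|\tau|\theta)\right).
\]
The functions $Q_g$ are bounded, so Lemma \ref{Cosine} and \eqref{Burnside} give the claim.

(3) Lemma \ref{Derivatives} with $\varepsilon=\frac1{10}$ yields
\begin{equation}\label{Third}
\theta_0^3\left|L'''(t)\right|\ll T(t)^{-\frac1{10}}=o(1).
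\end{equation}
Write $L(z)=\sum_{m\ge1}\beta_me^{-mz}$. As $\beta_m\ge0$, we have $|L'''(t+i\theta)|\le|L'''(t)|$. Taylor's Theorem then shows that
\[
L(t+i\theta)=L(t)+i\theta L'(t)-\frac{\theta^2}2L''(t)+o(1),\qquad|\theta|\le\theta_0.
\]
For $g\in E_0$ we have $L_g=L$ and $Q_g(z)\to Q_g(0)$. By \eqref{Burnside} and \eqref{kappa}, it remains to prove that $\re(L(z)-L_g(z))\to\infty$ uniformly if $g\notin E_0$.

By \eqref{TL} we have $L(z)-L_g(z)=\sum_{m\ge1}\eta_me^{-mz}$ with $0\le\eta_m\le\beta_m$. Choose a type $\tau$ in a cycle of $g$ of length $\ell\ge2$. Then $\eta_{m|\tau|}\ge\frac1m$ whenever $\ell\nmid m$, so the series $\sum_m\eta_m$ diverges. For $m\le\theta_0^{-1}$ we have $\cos(m\theta)\ge\frac12$. Therefore
\[
\re\left(L(z)-L_g(z)\right)\ge\frac12\sum_{m\le\theta_0^{-1}}\eta_me^{-mt}-\sum_{m>\theta_0^{-1}}\beta_me^{-mt}.
\]
The first sum tends to infinity as $t\to0$. The second is at most $\theta_0^3|L'''(t)|$, which tends to $0$ by \eqref{Third}.
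\end{proof}

\section{The saddle point function}\label{sec:sad}

Let $d\ge2$. The function $-L'(t)$ decreases strictly from $\infty$ to $0$. So for each $n\in\N$ there is a unique $t_n>0$ with $L'(t_n)=-n$, and $t_n\to0$ as $n\to\infty$.

\begin{lemma}\label{tn}
Let $d\ge3$, and let $k$ and $\rho$ be as in Lemma \ref{Tower}. Then
\[
t_n\sim\left(\frac{\rho\,\zeta(k+1)}{\log_{d-2}n}\right)^{\frac1k}.
\]
\end{lemma}

\begin{proof}
By \eqref{TL} and Lemma \ref{Derivatives}, we have $T(t_n)\le n\ll t_n^{-1}T(t_n)^{1+\varepsilon}$ for each $\varepsilon>0$. Since $\log T(t)\gg\frac1t$, this gives $\log n\sim\log T(t_n)$. Hence $\log_{d-2}n\sim\rho\,\zeta(k+1)t_n^{-k}$ by Lemma \ref{Tower}.
\end{proof}

For $d=2$ we need more precision. As in \cite{BF}, we regard the saddle point as a function of a continuous parameter. Put
\[
\phi(u,w):=u+\sum_{j=1}^k\frac{\lambda_jw^{k-j}}{u^j},\qquad u_0:=(k\lambda_k)^{\frac1{k+1}}.
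\]
This function arises from Proposition \ref{Expansion} (1), because
\begin{equation}\label{Scaling}
nz+\sum_{j=1}^k\frac{\lambda_j}{z^j}=w^{-k}\phi(u,w)\qquad\text{for }w=n^{-\frac1{k+1}},\quad z=wu.
\end{equation}

\begin{lemma}\label{Saddle}
There is a function $S$, holomorphic near $0$ and real for real $w$, such that $S(0)=u_0$ and $\partial_u\phi(S(w),w)=0$. We have $\partial_u^2\phi(u_0,0)=\frac{k+1}{u_0}$. The expansion
\begin{equation}\label{Aj}
\phi(S(w),w)=:A_k+A_{k-1}w+\dots+A_1w^{k-1}+A_0w^k+O\left(w^{k+1}\right)
\end{equation}
has real coefficients, and $A_k=\frac{k+1}ku_0$.
\end{lemma}

\begin{proof}
We have $\phi(u,0)=u+\lambda_ku^{-k}$. At $u_0$ this function takes the value $\frac{k+1}ku_0$, its first derivative vanishes, and its second derivative is $\frac{k+1}{u_0}\ne0$. The holomorphic Implicit Function Theorem therefore provides a unique $S$. Since all $\lambda_j$ are real, $\overline{S(\overline w)}$ solves the same equation and so equals $S(w)$.
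\end{proof}

\section{Wright's Circle Method and the proofs of the theorems}\label{sec:circ}

\subsection{Overview}

By Proposition \ref{Reduction} we may assume that $G$ has finite depth $d\ge1$. We show that cases (1), (2), and (3) of Theorem \ref{Main} correspond to $d=1$, $d=2$, and $d\ge3$. For every $t>0$, Cauchy's Theorem gives
\begin{equation}\label{Cauchy}
f_n=\frac1{2\pi}\int_{-\pi}^{\pi}F_G(t+i\theta)e^{n(t+i\theta)}d\theta.
\end{equation}
In Subsection \ref{ss:gauss} we take $t=t_n$ and show that the integrand is close to a Gaussian, in a sense strong enough to control differences of the profile. In Subsection \ref{ss:major} we take $d=2$ and use the saddle point function to expand the integral to all orders.

\subsection{A Gaussian approximation}\label{ss:gauss}

Let $d\ge2$, $t=t_n$, and $\sigma:=\sqrt{L''(t)}$. Define
\[
B_n:=\frac{\kappa\,e^{nt+L(t)}}{\sqrt{2\pi}\,\sigma},\qquad\psi_n(x):=\frac{F_G\left(t+\frac{ix}\sigma\right)e^{\frac{inx}\sigma}}{\kappa\,e^{L(t)}}\quad(|x|\le\pi\sigma),
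\]
and put $\psi_n(x):=0$ for $|x|>\pi\sigma$. Then \eqref{Cauchy} gives, for all $j\in\N_0$,
\begin{equation}\label{Shift}
f_{n+j}=\frac{B_n}{\sqrt{2\pi}}\int_{-\infty}^\infty\psi_n(x)e^{j\left(t+\frac{ix}\sigma\right)}dx.
\end{equation}

\begin{proposition}\label{Gauss}
For every $D\in\N_0$ we have
\[
\lim_{n\to\infty}\int_{-\infty}^\infty(1+|x|)^D\left|\psi_n(x)-e^{-\frac{x^2}2}\right|dx=0.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{Arcs} (1) we have $\sigma\theta_0\gg T(t)^{\frac1{10}}\to\infty$ and $\sigma\ll t^{-1}T(t)\ll T(t)^2$. For $|x|\le\sigma\theta_0$, Theorem \ref{Arcs} (3) gives $\psi_n(x)=(1+o(1))e^{-\frac{x^2}2}$ uniformly. For $\sigma\theta_0\le|x|\le\pi\sigma$, Theorem \ref{Arcs} (2) gives $\psi_n(x)\ll\exp(-cT(t)^{\frac15})$. The integral of $(1+|x|)^D|\psi_n(x)|$ over this second range is thus
\[
\ll T(t)^{2D+2}\exp\left(-cT(t)^{\frac15}\right)=o(1).
\]
The tails of the Gaussian beyond $\sigma\theta_0$ also contribute $o(1)$.
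\end{proof}

\subsection{Proof of Theorem \ref{Smooth}}

If $d=1$, then the profile is polynomially bounded, and $\frac{f_{n+1}}{f_n}\to1$ by Lemma \ref{DepthOne}. Let $d\ge2$. By \eqref{Shift} and Proposition \ref{Gauss} we have
\begin{equation}\label{fB}
f_n\sim B_n.
\end{equation}
By \eqref{Shift} again, the $D$-th forward difference of the profile at $n$ is
\[
\Delta^Df_n=\frac{B_n}{\sqrt{2\pi}}\int_{-\infty}^\infty\psi_n(x)\left(e^{t+\frac{ix}\sigma}-1\right)^Ddx.
\]
Theorem \ref{Arcs} (1) shows that $\frac1\sigma=o(t)$. Hence $t^{-1}(e^{t+\frac{ix}\sigma}-1)$ tends to $1$ pointwise and is $O(1+|x|)$. Proposition \ref{Gauss} and dominated convergence give
\begin{equation}\label{Diff}
\Delta^Df_n\sim t_n^Df_n.
\end{equation}
So all differences are eventually positive, and the case $D=1$ shows that $\frac{f_{n+1}}{f_n}\to1$.

Next we substitute $X=e^{-t}(\frac Y\sigma-1)$ into the Jensen polynomial. By \eqref{Shift},
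\[
\frac{\sigma^D}{B_n}\sum_{j=0}^D\binom Djf_{n+j}X^j=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty\psi_n(x)\left(\sigma\left(1-e^{\frac{ix}\sigma}\right)+Ye^{\frac{ix}\sigma}\right)^Ddx.
\]
We have $\sigma(1-e^{\frac{ix}\sigma})\to-ix$ and $|\sigma(1-e^{\frac{ix}\sigma})|\le|x|$. By Proposition \ref{Gauss}, this real polynomial in $Y$ converges coefficientwise to
\[
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty(Y-ix)^De^{-\frac{x^2}2}dx.
\]
The limit is the monic Hermite polynomial of degree $D$, which has $D$ distinct real zeros. Hence the same is true of the Jensen polynomial for large $n$. For $D=2$ this says that $f_{n+1}^2>f_nf_{n+2}$. \qed

\subsection{Expanding the major arc integral}\label{ss:major}

\begin{proposition}\label{Major}
If $d=2$, then the expansion in Theorem \ref{Main} (2) holds, with the $A_j$ from \eqref{Aj} and with
\begin{equation}\label{bC0}
b=\frac{2\rho_0-k-2}{2(k+1)},\qquad C_0=\frac{\kappa\,u_0^{\frac12-\rho_0}}{\sqrt{2\pi(k+1)}}\exp\left(\zeta_\cT'(0)+A_0\right).
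\end{equation}
\end{proposition}

\begin{proof}
Fix $M\in\N$. Put $w:=n^{-\frac1{k+1}}$ and
\[
\mathcal A(n):=w^{-\rho_0}\exp\left(w^{-k}\phi(S(w),w)\right).
\]
We apply \eqref{Cauchy} with $t=wS(w)\asymp w$. By Proposition \ref{Expansion} (1) and \eqref{Scaling}, we have $e^{nt+L(t)}\asymp\mathcal A(n)$. Let $0<\delta<\frac{u_0}2$ be small enough for Lemma \ref{Laplace}.

On the minor arc $\delta w\le|\theta|\le\pi$ we use Theorem \ref{Arcs} (2). Since $T(t)\gg w^{-k}$ and $|\theta|\gg t$, this arc contributes $O(w^M\mathcal A(n))$.

On the major arc we write $z=w(S(w)+iy)$ with $|y|\le\delta$. For large $n$ we then have $|\mathrm{Arg}(z)|\le\frac\pi4$, so both parts of Proposition \ref{Expansion} apply. Because $\re\Phi\le0$, the error terms in both parts contribute $O(w^M\mathcal A(n))$. With
\[
h(u,w):=e^{\zeta_\cT'(0)}u^{-\rho_0}R(wu)\left(1+\sum_{m=1}^M\nu_m(wu)^m\right),
\]
we obtain from \eqref{Scaling} that
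\[
f_n=\frac{w\mathcal A(n)}{2\pi}\int_{-\delta}^\delta h(S(w)+iy,w)\,e^{w^{-k}\Phi(y,w)}dy+O\left(w^M\mathcal A(n)\right).
\]
Lemma \ref{Laplace} with $\Lambda=w^{-k}$ turns this into
\begin{equation}\label{Almost}
f_n=\frac{w^{1+\frac k2}\mathcal A(n)}{2\pi}\left(\sum_{j=0}^{M-1}c_j(w)w^{jk}+O\left(w^{M-1-\frac k2}\right)\right),
\end{equation}
where the $c_j$ are holomorphic near $0$ and
\[
c_0(0)=\kappa\,e^{\zeta_\cT'(0)}u_0^{-\rho_0}\sqrt{\frac{2\pi u_0}{k+1}}.
\]

By \eqref{Aj}, $\mathcal A(n)$ is the product of $w^{-\rho_0}\exp(\sum_{j=1}^kA_jw^{-j})$ and a function of $w$ that is holomorphic near $0$ with value $e^{A_0}$ there. We expand this function and the $c_j$ in \eqref{Almost} into power series and choose $M\ge J+k+2$. This gives the claimed formula, including \eqref{bC0}. An asymptotic expansion in powers of $w$ is unique, so the $C_j$ do not depend on $M$ or $J$. They are real because $f_n$ is real.
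\end{proof}

\subsection{Proof of Theorem \ref{Main} and Corollary \ref{Cor}}

If $d=1$, then Lemma \ref{DepthOne} gives case (1). If $d=2$, then Proposition \ref{Major} and Lemma \ref{Saddle} give case (2), where $b\in\IQ$ because $\rho_0\in\IQ$. Let $d\ge3$ and put $r:=d-2$. Formula \eqref{Hayman} is \eqref{fB}. By \eqref{Diff} and Lemma \ref{tn} we have
\[
\log\left(\frac{f_{n+1}}{f_n}\right)\sim t_n\sim\left(\frac{\rho\,\zeta(k+1)}{\log_rn}\right)^{\frac1k}.
\]
The right-hand side is slowly varying, so summing over $n$ gives the stated asymptotic for $\log f_n$. The three rates of growth exclude each other. This proves Theorem \ref{Main}.

In the situation of Corollary \ref{Cor} we must have $d=2$ and $k=1$. By \eqref{an} and Theorem \ref{Mono}, the sequence $a_n$ is then bounded and eventually nondecreasing. So it is eventually equal to some $m\in\N$, and
\[
T(z)=\frac{m}{e^z-1}+\sum_{n\ge1}(a_n-m)e^{-nz},
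\]
where the sum is finite. Hence $\rho_1=m$ and $2\rho_0\in\Z$. It follows that $A_1=2\sqrt{m\zeta(2)}=\pi\sqrt{\frac{2m}3}$ and $b=\frac{2\rho_0-3}4\in\frac14\Z$. \qed

\subsection{The constants in two examples}

For $G=S_\infty\wr S_\infty$ we have $\zeta_\cT=\zeta$, $k=1$, $\rho_0=-\frac12$, $u_0=\frac\pi{\sqrt6}$, $A_0=0$, and $\kappa=1$. Then \eqref{bC0} gives $b=-1$ and $C_0=\frac1{4\sqrt3}$, in agreement with \eqref{HR}.

For an example with a nontrivial twist, let $N=(S_\infty\times S_\infty)\wr S_\infty$. Let $G$ be generated by $N$ and the involution that exchanges the two halves of all blocks simultaneously. The types are the nonzero pairs in $\N_0^2$, and $E$ swaps their coordinates. Thus
\[
\kappa=\tfrac12,\qquad\zeta_\cT(s)=\zeta(s-1)+\zeta(s),\qquad T(z)=\frac1{z^2}+\frac1z-\frac7{12}+O(z).
\]
We get $k=2$, $\lambda_2=\zeta(3)$, $\lambda_1=\frac{\pi^2}6$, and $u_0=(2\zeta(3))^{\frac13}$. The expansion \eqref{Aj} reads
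\[
\phi(S(w),w)=\frac{3u_0}2+\frac{\lambda_1}{u_0}w-\frac{\lambda_1^2}{12\lambda_2}w^2+O\left(w^3\right).
\]
Therefore
\[
f_n\sim\frac{(2\zeta(3))^{\frac{13}{36}}}{4\sqrt3\,\pi\,n^{\frac{31}{36}}}\exp\left(\frac32(2\zeta(3))^{\frac13}n^{\frac23}+\frac{\pi^2n^{\frac13}}{6(2\zeta(3))^{\frac13}}+\zeta'(-1)-\frac{\pi^4}{432\zeta(3)}\right).
\]

\section{Open questions}\label{sec:open}

The main remaining case of Cameron's problem is that of exponential growth. Bodor \cite{Bo2} has classified the groups whose profile stays below $2^n$ in a suitable sense, so this is the first range in which to look for an analogue of Theorem \ref{Main}. The dominant singularity then lies inside the unit disk, and one has to control twists that reverse a linear or circular order. Within the range of this paper, it would be interesting to know which tuples $(k,\rho_k,\dots,\rho_0)$ occur in \eqref{Laurent}. One may also ask for effective bounds, in terms of $G$, for the point from which the profile is log-concave.

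\end{document}
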